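\documentclass[a4paper, 10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Wall vorticity and nonlinear inviscid damping]{Wall Vorticity and Nonlinear Inviscid Damping: Failure of Scattering and Superlinear Filamentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear 2D Euler equations in a finite periodic channel when the vorticity is not constant along a wall. Near a stable monotone shear flow, the linear theory predicts that the vorticity stays bounded in $H^1$ in coordinates moving with the shear, and that its gradient grows linearly. We prove that the first prediction fails for \emph{every} such solution, however small or smooth: in these coordinates the vorticity is not even equicontinuous, and all its H\"older norms grow algebraically. If the velocity decays near the wall as the linear theory predicts, then the second prediction fails too: the gradient grows at least like $t^{1+\gamma}$, where to leading order $\gamma$ is the logarithm of the ratio of the largest to the smallest wall vorticity. Finally, we show that vanishing of the perturbation to finite order on the walls does not restore smooth scattering.
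\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the long-time behavior of smooth solutions of
\begin{align}
\tag{Euler}
\begin{split}
\p_t\omega+v\cdot\nabla\omega&=0,\\
v=(\p_y\psi,-\p_x\psi),\qquad \Delta\psi&=\omega,
\end{split}
\end{align}
in the channel $\T\times[0,1]$, $\T=\R/2\pi\Z$. The stream function vanishes on $y=0$ and equals a fixed constant on $y=1$. Signs are chosen so that the shear flow $(U(y),0)$ has vorticity $U'(y)$. Smooth data give global smooth solutions, for which $\omega$, $v$ and $\psi$ are bounded uniformly in time.

We write $\av{\cdot}$ for the average in $x$, and
\begin{align*}
\theta(t,x):=\omega(t,x,0),\qquad b(t,x):=v_1(t,x,0)
\end{align*}
for the vorticity and the velocity on the lower wall. The trajectories on that wall are denoted by $X(t,a)$, so that $\theta(t,X(t,a))=\theta_0(a)$. The \emph{scattered vorticity} is
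\begin{align*}
W(t,x,y):=\omega(t,x+\Phi(t,y),y),
\end{align*}
where $\Phi$ is one of the following two phases:
\begin{align}
\Phi(t,y)&=tU(y), && U\in C^2,\ U'(0)\neq0,\label{eq:linphase}\\
\Phi(t,y)&=\int_0^t\av{v_1}(s,y)\,ds, && \text{provided $\theta_0$ has no zeros.}\label{eq:meanphase}
\end{align}
The first is used in the linear theory and the second in the nonlinear theory. The condition in \eqref{eq:meanphase} holds for all small perturbations of a shear flow with $U'(0)\ne0$.

\subsection{Motivation and literature}

Zillinger \cite{Zil17} proved linear inviscid damping for a class of monotone shear flows by bounding $W$ uniformly in time. In the finite channel his $H^1_y$ estimate holds mode by mode in $x$ and needs no condition on the wall values of the perturbation. His $H^2_y$ estimate needs these values to vanish. He raised the question of what the walls do to the nonlinear dynamics. The following is known.

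\begin{itemize}
\item At the linear level, $\p_yW$ develops a logarithmic singularity on the walls, and the critical space is $H^{3/2}_y$ \cite{Zil16}. The velocity nevertheless decays at the optimal rates \cite{WZZ18}. The boundary terms in the asymptotics of the stream function were identified in \cite{Jia20}.
\item Nonlinear inviscid damping and scattering hold for small Gevrey perturbations on $\T\times\R$ \cite{BM15}, and in the finite channel for perturbations supported away from the walls \cite{IJ20,IJ23,MZ24}. He, Iyer and Zhao \cite{HIZ26} recently allowed perturbations of Couette flow that vanish on the walls to infinite order, in a quantitative sense. They ask whether a finite order of vanishing causes instability.
\item The counterexamples of \cite{LZ11,DM23} are particular solutions, constructed below a regularity threshold. The closest result to ours is the nonlinear boundary obstruction in \cite[Theorem 5]{Zil16}. It rests on the linear singularity, and assumes non-degeneracy of the evolving solution and decay of a nonlinear boundary term.
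\item Linear growth of $\nabla\omega$ near shear flows goes back to Yudovich and Nadirashvili, see \cite{Yud00,Nad91,DEJ24}. The superlinear growth in \cite{Den09,KS14,JYZ25} is driven by a hyperbolic stagnation point of the underlying flow, which a shear flow does not have.
\end{itemize}

\subsection{Strategy and main results}

In the linear theory the oscillating part of $b$ decays only like $t^{-1}$. Particles on the wall therefore keep drifting relative to each other, whereas a particle at height $y$ takes part in this drift only until time $1/y$. We show that this has a much stronger effect than the linear singularity.

Our first result needs no smallness and no assumption on the decay of the solution.

\begin{thm}[Failure of scattering]\label{thm:A}
Let $\omega$ be a smooth solution of \textup{(Euler)} such that $\theta_0$ is not constant, and let $\Phi$ be given by \eqref{eq:linphase} or \eqref{eq:meanphase}. Then the family $\{W(t)\}_{t\ge0}$ is not equicontinuous in any neighborhood of the wall $y=0$. In particular, $W(t)$ does not converge uniformly. Moreover, for every $\alpha\in(0,1]$ there is $c>0$ such that
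\begin{align}\label{eq:growth}
\sup_{0\le t\le T}\|W(t)\|_{C^{0,\alpha}}\ge c\,T^{\alpha^4/40},\qquad T\ge1 .
\end{align}
\end{thm}

By the Sobolev embedding, $W$ is then unbounded in $H^r_xH^s_y$ for all $r,s>\frac12$. Thus the $H^1_y$ stability of \cite{Zil17}, with one horizontal derivative, fails for the nonlinear equations on an open and dense set of data near the shear flow. The critical exponent in $y$ drops from $\frac32$ to at most $\frac12$. The exponent in \eqref{eq:growth} is not optimized.

The difficulty is that equicontinuity of $W$ gives no rate of decay for $b$. We avoid $b$ altogether. The flux across a vertical segment that is carried by a wall particle involves only $v_1-b$, and near the wall this difference is determined by the local vorticity. If $W$ were equicontinuous, the regions under the first turns of any two vorticity filaments would have asymptotically equal areas. We show that they drain at different rates.

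The second result describes what happens instead of scattering, for as long as the velocity obeys the linear damping rates. We normalize $\min\theta_0=1$, which for $\theta_0$ without zeros amounts to a reflection and a rescaling of time.

\begin{thm}[Superlinear filamentation]\label{thm:B}
There is an absolute constant $C_0$ with the following property. Let $\omega$ be a smooth solution of \textup{(Euler)} with
\begin{align*}
\min\theta_0=1,\qquad 0<V:=\int_\T|\theta_0'|\le1,\qquad \gamma:=\log\max\theta_0 .
\end{align*}
Suppose that for some $0<\delta\le\frac1{30}$, $h\in(0,1]$ and $1\le T_0<T\le\infty$,
\begin{align}\label{eq:orr}
|\p_xv_1|\le\frac\delta t,\qquad|\p_xv_2|\le\frac\delta{t^2}\qquad\text{for }T_0\le t<T,\ 0\le y\le h.
\end{align}
Set $E:=C_0(\delta+\gamma)\sqrt V$. Then the following hold for $T_0\le t<T$, with implicit constants independent of $t$ and $T$.
\begin{enumerate}
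\item For every closed interval $I\subset\T$ of positive length,
\begin{align*}
t^{-\gamma_I-E}\lesssim|X(t,I)|\lesssim t^{-\gamma_I+E},\qquad\gamma_I:=\min_I\log\theta_0 .
\end{align*}
\item $\|\p_x\omega(t)\|_{L^\infty}\gtrsim t^{\gamma-E}$ and $\|\nabla\omega(t)\|_{L^\infty}\gtrsim t^{1+\gamma-E}$.
\end{enumerate}
\end{thm}

For a perturbation of size $\epsilon$ and fixed shape, $\gamma$ and $V$ are of order $\epsilon$, and the linear theory predicts $\delta=\mathcal O(\epsilon)$. In that regime $E=\mathcal O(\epsilon^{3/2})\ll\gamma$, so the exponents in (1) are exact to leading order. The particles of nearly minimal vorticity take over the wall, and all others are compressed at an algebraic rate.

The last result concerns perturbations that vanish on the walls.

\begin{thm}[Finite order of vanishing]\label{thm:C}
Let $m\ge1$ and let $\omega_0>0$ be smooth with $\omega_0=1+\mathcal O(y^m(1-y)^m)$. Suppose that $\p_y^m\omega_0(\cdot,0)$ has a zero but does not vanish identically. Then, for the phase \eqref{eq:meanphase},
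\begin{align*}
\sup_{t\ge0}\|W(t)\|_{C^{2m+4}}=\infty .
\end{align*}
\end{thm}

This applies to $\omega_0=1+\epsilon y^m(1-y)^m\cos x$ for every $m\ge1$ and $0<\epsilon\le1$. Hence the uniform bound on $W$ in \cite{HIZ26} does not extend to any finite order of vanishing, which answers their question as far as that bound is concerned.

\begin{rem}
We do not decide whether the velocity of these solutions converges to a shear flow. Nor do we construct solutions with non-constant $\theta_0$ that satisfy \eqref{eq:orr} with $T=\infty$. Theorems \ref{thm:A} and \ref{thm:C} are unconditional, while for infinite times Theorem \ref{thm:B} gives the alternative stated in Corollary \ref{cor:final}.
\end{rem}

\subsection{Outline of the article}

\begin{itemize}
\item Section \ref{sec:couette} computes the wall drift for linearized Couette flow. It serves only as motivation.
\item Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}. They are independent of each other.
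\item Section \ref{sec:final} applies the results to small perturbations of monotone shear flows.
\end{itemize}

\section{Couette flow}\label{sec:couette}

Let $g=\sum_{k\ne0}g_ke^{ikx}$. The equations linearized around $U(y)=y$ have the solution $g(x-ty)$, whose stream function has the Fourier coefficients
\begin{align*}
-\frac{g_k}{k^2(1+t^2)}\left(e^{-ikty}-\frac{\sinh k(1-y)}{\sinh k}-e^{-ikt}\frac{\sinh ky}{\sinh k}\right).
\end{align*}
Hence \eqref{eq:orr} holds for $t\ge1$ with $\delta\lesssim\sum|g_k|$, and on the wall
\begin{align*}
\p_xb=-\frac gt+\mathcal O(t^{-2}).
\end{align*}
The wall is compressed where the vorticity exceeds its average, at a rate that is not integrable in time.

In Section \ref{sec:B} we derive an approximate nonlinear version of this relation,
\begin{align*}
t\,\p_xb\approx\av{\log\theta}-\log\theta .
\end{align*}
If this were exact, and if $X(1,a)=a$, then we would have
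\begin{align*}
\p_aX(t,a)=\frac{t^{-\log\theta_0(a)}}{\av{t^{-\log\theta_0}}} .
\end{align*}
This explains the exponents in Theorem \ref{thm:B}. It also suggests that a perturbation of size $\epsilon$ changes the wall vorticity appreciably only at times of order $e^{1/\epsilon}$.

\section{Failure of scattering for non-constant wall vorticity}\label{sec:A}

After applying the symmetry $\omega(t,x,y)\mapsto-\omega(t,-x,y)$ if necessary, the continuous function $\tau(t):=\p_y\Phi(t,0)$ satisfies
\begin{align}\label{eq:tau}
c_0t\le\tau(t)\le t/c_0
\end{align}
for some $c_0>0$. For the phase \eqref{eq:meanphase} this follows from $\p_y\av{v_1}=\av\omega$. In this section, constants may depend on $c_0$, $U$, $\alpha$ and the initial data.

We need two lemmata. The first says that near the wall $\p_yv_1$ may be replaced by $\omega$, if $\omega$ is locally almost independent of $x$.

\begin{lem}[Velocity near the wall]\label{lem:hydro}
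Let $\Lambda\ge2$ and $0<y\le\frac1{2\Lambda}$. Then for all $t,x$,
\begin{multline*}
\left|v_1(t,x,y)-b(t,x)-\int_0^y\omega(t,x,s)\,ds\right|\\
\le Cy\Big(\frac1\Lambda+\sup_{|x'-x|\le\Lambda y,\ s\le\Lambda y}|\omega(t,x',s)-\omega(t,x,s)|\Big).
\end{multline*}
\end{lem}

The second says that the filaments attached to the wall cannot stay straight and parallel.

\begin{lem}[Drainage]\label{lem:drain}
Let $D:=\max\theta_0-\min\theta_0>0$, let $\mu$ be nondecreasing, and let $T$ be so large that $Y:=5\pi/(c_0T)<1$. Suppose that for $t\in[T,2T]$, $x,x'\in\R$ and $0\le y\le Y$,
\begin{align}
|\theta(t,x)-\theta(t,x')|&\le\mu(|x-x'|),\label{eq:h1}\\
|\omega(t,x,y)-\theta(t,x-\tau y)|&\le\eta,\label{eq:h2}\\
\left|v_1(t,x,y)-b(t,x)-\int_0^y\omega(t,x,s)\,ds\right|&\le\eta y.\label{eq:h3}
\end{align}
Let $d,d'\in(0,1]$ satisfy $\mu(d)\le D/2$ and $\mu(d')\le\kappa/2$, where $\kappa:=dD/(6\pi)$. Then
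\begin{align*}
\eta\ge c\,\kappa^4d'^2 .
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\mu$ be nondecreasing with $\mu(r)\ge r$, and suppose that near the wall
\begin{align}\label{eq:modulus}
|W(t,x,y)-W(t,x',0)|\le\mu(|x-x'|+y),\qquad0\le t\le2T .
\end{align}
Then \eqref{eq:h1} holds. Since $\av\omega=\av W$, both phases satisfy
\begin{align*}
|\Phi(t,y)-\Phi(t,0)-\tau y|\le Cty\mu(y).
\end{align*}
Let $\Lambda\ge2$, with $\Lambda Y$ small. For $t\le2T$ and $y\le\Lambda Y$ we obtain
\begin{align*}
|\omega(t,x,y)-\theta(t,x-\tau y)|\le\eta_1:=\mu\big(\Lambda Y+C\Lambda\mu(\Lambda Y)\big).
\end{align*}
For $y\le Y$, the supremum in Lemma \ref{lem:hydro} is therefore at most $3\eta_1$. Thus \eqref{eq:h2} and \eqref{eq:h3} hold with $\eta=C(\eta_1+1/\Lambda)$, and Lemma \ref{lem:drain} gives
\begin{align}\label{eq:key}
\kappa^4d'^2\le C\Big(\eta_1+\frac1\Lambda\Big).
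\end{align}

If $W$ is equicontinuous near the wall, we can take $\mu$ independent of $T$, with $\mu(0+)=0$. Then $\kappa$ and $d'$ are fixed positive numbers. Letting $T\to\infty$ and then $\Lambda\to\infty$ contradicts \eqref{eq:key}.

For \eqref{eq:growth}, let $K:=1+\sup_{t\le2T}\|W(t)\|_{C^{0,\alpha}}$ and $\mu(r)=K\max(r,r^\alpha)$. We can choose $\kappa\gtrsim K^{-1/\alpha}$ and $d'\gtrsim K^{-2/\alpha^2}$. With $\Lambda=T^{\alpha/4}$ and $T$ large, we have $\Lambda Y\lesssim T^{-3/4}$ and $\Lambda\mu(\Lambda Y)\lesssim KT^{-\alpha/2}$, so that $\eta_1\lesssim K^2T^{-\alpha^2/2}$. Now \eqref{eq:key} gives
\begin{align*}
K^{-8/\alpha^2}\lesssim K^2T^{-\alpha^2/4},
\end{align*}
and hence $K\gtrsim T^{\alpha^4/40}$. For bounded $T$ the estimate is trivial.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hydro}]
Fix $t$ and translate so that $x=0$. On the upper half of the unit disc let
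\begin{align*}
\Psi(x',y'):=\psi(x',y')-\int_0^{y'}(y'-s)\,\omega(0,s)\,ds .
\end{align*}
This function is bounded, vanishes on the wall and satisfies $\Delta\Psi=f$, where $f(x',y')=\omega(x',y')-\omega(0,y')$. Extend $\Psi$ and $f$ oddly to the unit disc. Then $\p_y\Psi$ is even in $y$, so the quantity to be estimated is
\begin{align*}
\tfrac12\big(\p_y\Psi(0,y)-2\p_y\Psi(0,0)+\p_y\Psi(0,-y)\big).
\end{align*}
Write $\Psi$ as the Newtonian potential of $f$ plus a bounded harmonic function. The harmonic part contributes $\mathcal O(y^2)=\mathcal O(y/\Lambda)$.

For the potential, we integrate $f$ against the second difference, with step $y$, of a kernel $K$ with $|K(z)|\lesssim|z|^{-1}$ and $|\nabla^2K(z)|\lesssim|z|^{-3}$. This second difference has $L^1$ norm $\mathcal O(y)$ on $\{|z|\le2y\}$, and is $\mathcal O(y^2|z|^{-3})$ outside. Its $L^1$ norm is thus $\mathcal O(y)$ on $\{|z|\le\Lambda y\}$ and $\mathcal O(y/\Lambda)$ on the complement. The claim follows.
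\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drain}]
We work on the cover $\R\times[0,Y]$, for $t\in[T,2T]$, and write $z=x-\tau(t)y$.

\emph{Step 1: the area under one turn of a filament.}
Let $a_-<a<a'<a_+$ be labels such that $\theta_0$ is strictly monotone on $[a_-,a_+]$ and changes by at least $\lambda>\eta$ on each of the three subintervals. Choose a monotone $\beta\in C^1(\R;[0,1])$ with
\begin{align*}
\beta(\theta_0(a))=0,\qquad\beta(\theta_0(a'))=1,\qquad|\beta'|\le2/\lambda,
\end{align*}
and define
\begin{align*}
\chi(t,x,y):=\begin{cases}
0,&z\le X(t,a_-),\\
\beta(\omega(t,x,y)),&X(t,a_-)\le z\le X(t,a_+),\\
1,&z\ge X(t,a_+).
\end{cases}
\end{align*}
By \eqref{eq:h2} and $\eta<\lambda$, we have $\beta(\omega)=0$ near the surface $z=X(t,a_-)$, and $\beta(\omega)=1$ near the surface $z=X(t,a_+)$. Hence $\chi$ is $C^1$ and is locally a function of $\omega$, so that
\begin{align*}
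\p_t\chi+\nabla\cdot(v\chi)=0 .
\end{align*}
With $X=X(t,a)$ and $\ell=X(t,a')-X(t,a)$, we also have
\begin{align}\label{eq:chi}
|\chi-1_{\{z>X\}}|\le1_{\{X\le z\le X+\ell\}}+2\eta/\lambda .
\end{align}

Consider
\begin{align*}
A_a(t):=\int_0^Y\int_{-\infty}^{X+2\pi}\chi\,dx\,dy .
\end{align*}
Since $X-X(t,a_-)<2\pi$, the integrand is supported in $\{|x-X|\le2\pi,\ \tau y\le4\pi\}$. As $\tau Y\ge5\pi$, it vanishes near $y=Y$. There is no flux through the wall, and $\p_tX=b(t,X)$. Therefore
\begin{align*}
A_a'(t)=-\int_0^Y\chi(t,X+2\pi,y)\,\big(v_1(t,X,y)-b(t,X)\big)\,dy .
\end{align*}
By \eqref{eq:h2} and \eqref{eq:h3}, for $w=\tau y\le4\pi$,
\begin{align*}
\tau\big(v_1(t,X,y)-b(t,X)\big)=\int_0^w\theta(t,X-s)\,ds+\mathcal O(\eta).
\end{align*}
Using \eqref{eq:chi} and $\lambda\le D$, we conclude that
\begin{align}\label{eq:A}
\begin{split}
\tau A_a&=2\pi^2+\mathcal O(\ell+\eta/\lambda),\\
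\tau^2A_a'&=-P(t,X)+\mathcal O(\ell+\eta/\lambda),
\end{split}
\end{align}
where
\begin{align*}
P(t,x):=\int_0^{2\pi}\int_0^w\theta(t,x-s)\,ds\,dw=\int_0^{2\pi}s\,\theta(t,x+s)\,ds .
\end{align*}
An integration by parts gives
\begin{align}\label{eq:P}
\p_xP=2\pi(\theta-\av\theta).
\end{align}
So the leading term of $A_a$ does not depend on $a$, but that of $A_a'$ does.

\emph{Step 2: choice of the filaments.}
Let $M=\max\theta_0=\theta_0(a_*)$. By \eqref{eq:h1}, $\theta(t)\le M-D/2$ on an interval of length $2d$ around a minimum point. Hence
\begin{align*}
\av{\theta(t)}\le M-3\kappa .
\end{align*}
Let $[p,q]$ be the component of $\{\theta_0\ge M-2\kappa\}$ that contains $a_*$. Let $p'$ and $q'$ be the first and the last point of $[p,q]$ at which $\theta_0=M-\kappa$.

The interval $[p,p']$ has length at least $c\kappa$ and contains a point where $\theta_0'\ge\kappa/(2\pi)$. As $\theta_0''$ is bounded, it contains an interval $I_-$ on which $\theta_0$ is strictly increasing and changes by at least $c_1\kappa^2$. In the same way we find $I_+\subset[q',q]$ on which $\theta_0$ is strictly decreasing and changes by at least $c_1\kappa^2$.

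Let $a\in I_-$ and $\tilde a\in I_+$. On $[X(t,a),X(t,\tilde a)]$ we have $\theta-\av\theta\ge\kappa$. This interval has length at least $d'$, because $\theta$ oscillates on it by at least $\kappa$. By \eqref{eq:P},
\begin{align}\label{eq:gap}
P(t,X(t,\tilde a))-P(t,X(t,a))\ge2\pi\kappa d' .
\end{align}

\emph{Step 3: averaging.}
We cannot make a single length $\ell$ small, so we average over many filaments. Let $N\ge1$ and $\lambda=c_1\kappa^2/(3N)$, and suppose that $\eta<\lambda$. Each of $I_-$ and $I_+$ contains $N$ quadruples as in Step 1 whose intervals have disjoint interiors. Let $A$ be the average of the $N$ functions $A_a$ from $I_+$, minus the average of those from $I_-$.

On each side the lengths $\ell$ add up to at most $2\pi$ at every time. Hence \eqref{eq:A} and \eqref{eq:gap} give
\begin{align*}
\tau|A|\le C\Big(\frac1N+\frac\eta\lambda\Big),\qquad
\tau^2A'\le-2\pi\kappa d'+C\Big(\frac1N+\frac\eta\lambda\Big).
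\end{align*}
Integrating $A'$ over $[T,2T]$ and using \eqref{eq:tau}, we obtain
\begin{align*}
\kappa d'\le C_1\Big(\frac1N+\frac\eta\lambda\Big).
\end{align*}
Take $N=\lceil2C_1/(\kappa d')\rceil$, so that $\lambda\gtrsim\kappa^3d'$. Then either $\eta\ge\lambda$ or $\eta\ge\lambda\kappa d'/(2C_1)$. In both cases $\eta\gtrsim\kappa^4d'^2$.
\end{proof}

\section{Filamentation under damping assumptions}\label{sec:B}

Throughout this section the assumptions of Theorem \ref{thm:B} are in force. Since $\p_x\theta$ is going to grow, the errors must be measured by a quantity that the wall flow conserves. This is the role of the total variation $V$.

We write $\mathcal O(\cdot)$ and $C$ for bounds with absolute constants. The constants in $\mathcal O_*(\cdot)$ and $\lesssim$, and a large time $T_*\ge T_0$, may depend on the initial data, $T_0$, $\delta$, $h$ and the interval under consideration, but not on $T$. Put
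\begin{align*}
R:=V^{-1/2}\ge1,\qquad e:=(\delta+\gamma)\sqrt V .
\end{align*}
Let $(A,B)(t,x,y)\in\R\times[0,1]$ be the position at time $T_0$ of the particle that is at $(x,y)$ at time $t$, and let
\begin{align*}
\sigma(t,x,y):=\theta(T_0,A(t,x,y)) .
\end{align*}
Then $\sigma=\theta$ on the wall, and $1\le\sigma\le\max\theta_0\le\frac32$.

\begin{lem}[Slope of the filaments]\label{lem:slope}
For $T_*\le t<T$ and $0\le y\le R/t$ we have $\p_xA>0$, and $r:=-\p_yA/\p_xA$ satisfies
\begin{align}
\frac t4\le r\le3t,\qquad\frac tr&=\frac{1+\mathcal O(\delta)}\sigma,\label{eq:r}\\
\omega&=\sigma+\mathcal O_*(t^{\delta-1}),\label{eq:sigma}\\
\p_y\omega+r\p_x\omega&=\mathcal O_*(t^{5\delta}).\label{eq:grad}
\end{align}
Moreover, for every $x$,
\begin{align}\label{eq:var}
\int_0^{R/t}|\p_y\sigma|\,dy\le2RV .
\end{align}
\end{lem}

\begin{lem}[Wall law]\label{lem:wall}
For $T_*\le t<T$ there is a function $\tilde b(t,\cdot)\in C^1(\T)$ such that, uniformly in $x$,
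\begin{align*}
b=\tilde b+\mathcal O_*(t^{\delta-2}),\qquad
t\,\p_x\tilde b=\av{\log\theta}-\log\theta+\mathcal O(e).
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The estimates are trivial for $t\le T_*$, so let $t\ge T_*$. Put $\ell_I(t)=|X(t,I)|$. From $|\p_xb|\le\delta/t$ we get $\ell_I\gtrsim t^{-\delta}$. Lemma \ref{lem:wall} then gives
\begin{align*}
t\frac{\ell_I'}{\ell_I}=\av{\log\theta}-\frac1{\ell_I}\int_{X(t,I)}\log\theta\,dx+\mathcal O(e)+\mathcal O_*(t^{2\delta-1}).
\end{align*}
The values of $\theta(t)$ on $X(t,I)$ are those of $\theta_0$ on $I$. With
\begin{align*}
\Gamma(t):=\exp\int_{T_*}^t\av{\log\theta(s)}\frac{ds}s\ge1,
\end{align*}
integration in time yields
\begin{align}\label{eq:len}
\Gamma(t)\,t^{-\max_I\log\theta_0-Ce}\lesssim\ell_I(t)\lesssim\Gamma(t)\,t^{-\gamma_I+Ce}.
\end{align}
Apply the lower bound to an interval on which $\log\theta_0\le e$. Since its image has length at most $2\pi$, we get $\Gamma\lesssim t^{Ce}$. This proves the upper bound in (1). For the lower bound, apply \eqref{eq:len} to a subinterval of $I$ on which $\log\theta_0\le\gamma_I+e$.

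For (2), choose $I$ such that $\gamma_I\ge\gamma-e$ and $\theta_0$ is not constant on $I$. The mean value theorem and the upper bound for $\ell_I$ give
\begin{align*}
\|\p_x\theta(t)\|_{L^\infty}\gtrsim\ell_I^{-1}\gtrsim\max(1,t^{\gamma-Ce}).
\end{align*}
At a point of the wall where $|\p_x\theta|$ is maximal, \eqref{eq:r} and \eqref{eq:grad} show that $|\p_y\omega|\gtrsim t^{1+\gamma-Ce}$, after increasing $T_*$.
\end{proof}

The proof of Lemma \ref{lem:slope} uses the classical Riccati equation for the slope of a transported direction.

\begin{proof}[Proof of Lemma \ref{lem:slope}]
Incompressibility and \eqref{eq:orr} give $|v_2|\le\delta y/t$ for $y\le h$. A particle of height at most $R/t$ at time $t\ge T_*$ therefore has height at most $Rt^{\delta-1}<h$ during $[T_0,t]$. Since $\omega=\omega(T_0,A,B)$, this proves \eqref{eq:sigma}. In particular, the vorticity of the particle lies in $[\frac12,2]$.

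Let a dot denote the derivative along this particle, with time variable $s\in[T_0,t]$. As $A$ is transported,
\begin{align*}
(\p_xA)^{\cdot}&=-\p_xv_1\,\p_xA-\p_xv_2\,\p_yA,\\
(\p_yA)^{\cdot}&=-(\omega+\p_xv_2)\,\p_xA+\p_xv_1\,\p_yA,
\end{align*}
and $\nabla A=(1,0)$ at $s=T_0$. Hence, as long as $\p_xA>0$,
\begin{align*}
\dot r=\omega+\p_xv_2+2r\,\p_xv_1-r^2\,\p_xv_2,\qquad
(\log\p_xA)^{\cdot}=-\p_xv_1+r\,\p_xv_2 .
\end{align*}
As long as $|r|\le2\omega s$, assumption \eqref{eq:orr} implies
\begin{align*}
\Big|\frac{\dot r}\omega-1\Big|\le2\delta+4\delta+8\delta=14\delta,\qquad
|(\log\p_xA)^{\cdot}|\le\frac{5\delta}s .
\end{align*}
Since $r(T_0)=0$ and $14\delta<1$, a continuity argument shows that these bounds hold on all of $[T_0,t]$. For $t\ge T_0/\delta$ we obtain
\begin{align*}
\Big|\frac r{\omega t}-1\Big|\le15\delta\le\frac12,\qquad\p_xA\ge t^{-5\delta}.
\end{align*}
Together with \eqref{eq:sigma}, this gives \eqref{eq:r} for $T_*$ large.

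The map $(A,B)$ preserves area. Hence $(\p_y+r\p_x)B=1/\p_xA$, while $(\p_y+r\p_x)A=0$. This proves \eqref{eq:grad}.

Finally, $A$ is monotone on the vertical segment $\{x\}\times[0,R/t]$. Its level curves satisfy $dx/dy=r\le3t$, so the one through $(x,R/t)$ meets the wall within distance $3R$ of $x$. On the wall $A$ is increasing and commutes with translation by $2\pi$. The range of $A$ on the segment is therefore covered by at most $\frac{3R}{2\pi}+1\le2R$ periods. The variation of $\theta(T_0,\cdot)$ over one period is $V$, which gives \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wall}]
Let $Y=R/t$. Taylor's formula gives
\begin{align*}
\frac{\psi(t,x,Y)}Y=b(t,x)+\int_0^Y\Big(1-\frac yY\Big)\p_yv_1\,dy .
\end{align*}
By \eqref{eq:orr} and \eqref{eq:sigma}, $\p_yv_1=\omega+\p_xv_2=\sigma+\mathcal O_*(t^{\delta-1})$. Thus $b=\tilde b+\mathcal O_*(t^{\delta-2})$ for
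\begin{align*}
\tilde b:=\frac{\psi(t,\cdot,Y)}Y-n,\qquad n:=\int_0^Y\Big(1-\frac yY\Big)\sigma\,dy .
\end{align*}

Since $v_2=-\p_x\psi$ has mean zero in $x$, \eqref{eq:orr} gives $|v_2|\le\pi\delta/t^2$. The first term of $\tilde b$ therefore contributes $\mathcal O(\delta/R)$ to $t\p_x\tilde b$.

For the second term we use $\p_x\sigma=-\p_y\sigma/r$, \eqref{eq:r} and \eqref{eq:var}:
\begin{align*}
t\,\p_xn&=-\int_0^Y\Big(1-\frac yY\Big)\p_y\log\sigma\,dy+\mathcal O(\delta RV)
=\log\theta-L+\mathcal O(\delta RV),
\end{align*}
where $L:=\frac1Y\int_0^Y\log\sigma\,dy$. In the same way,
\begin{align*}
\p_xL=-\frac1R\int_0^Y\frac{\p_y\sigma}{\sigma^2}\,dy+\mathcal O(\delta V)=\mathcal O\Big(\frac\gamma R+\delta V\Big),
\end{align*}
because the oscillation of $1/\sigma$ is at most $\gamma$.

With $R=V^{-1/2}$ all these errors are $\mathcal O(e)$, and so
\begin{align*}
t\,\p_x\tilde b=\av L-\log\theta+\mathcal O(e).
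\end{align*}
Averaging in $x$ shows that $\av L=\av{\log\theta}+\mathcal O(e)$.
\end{proof}

\section{Vanishing Dirichlet data}\label{sec:C}

To prove Theorem \ref{thm:C}, we assume throughout this section that $W$ is bounded in $C^{2m+4}$, and derive a contradiction.

The circulation along the wall is conserved. After a Galilean transformation, which does not change $W$, we may assume that $\av b=0$, and hence that $\Phi(t,0)=0$. The walls are invariant, so $W-1$ vanishes on them to order $m$ for all times. Consequently $\p_y\Phi/t=\frac1t\int_0^t\av W\,ds$ is bounded in $C^{2m+4}$, is at least $\min\omega_0>0$, and equals $1+\mathcal O(y^m)$.

Let
\begin{align*}
g(t,x):=\frac1{m!}\p_y^mW(t,x,0),\qquad
\phi(t,z,y):=(\psi-\av\psi)(t,z+\Phi(t,y),y).
\end{align*}
In these variables (Euler) reads
\begin{align}\label{eq:profile}
\p_tW=\p_z\phi\,\p_yW-\p_y\phi\,\p_zW .
\end{align}
Below, $\p_x^{-1}$ annihilates the mean and acts as $1/(ik)$ on the mode $k\ne0$.

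\begin{lem}[Stream function near the wall]\label{lem:layer}
As $t\to\infty$, $g(t)$ converges in $C^3$ to a non-constant function $g_\infty$, and
\begin{align*}
t^{m+2}\phi(t,z,w/t)\to Q(z,w)-G(z+w)\qquad\text{in }C^1_{\mathrm{loc}}(\T\times[0,\infty)).
\end{align*}
Here $Q$ is a polynomial in $w$ with coefficients in $C^1(\T)$, and $G=(m+1)!\,\p_x^{-m-2}g_\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:C}]
At $y=w/t$, locally uniformly in $w$,
\begin{align*}
\p_zW=t^{-m}\big(w^mg_\infty'+o(1)\big),\qquad
\p_yW=t^{1-m}\big(mw^{m-1}g_\infty+o(1)\big).
\end{align*}
By \eqref{eq:profile} and Lemma \ref{lem:layer}, $(\p_tW)(t,z,w/t)=t^{-2m-1}(F(z,w)+o(1))$, where
\begin{align*}
F(z,w)=(\text{a polynomial in }w)-G'(z+w)\,w^{m-1}\big(mg_\infty(z)-wg_\infty'(z)\big).
\end{align*}

Fix $z$ and $w,l>0$, and let $c_j=(-1)^j\binom{2m+1}j$. The bound on $\p_y^{2m+1}W$ gives, uniformly in $t$,
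\begin{align*}
\sum_jc_j\,W\Big(t,z,\frac{w+jl}T\Big)=\mathcal O(T^{-2m-1}).
\end{align*}
Subtract the values of this sum at $t=T$ and $t=\nu T$, multiply by $T^{2m}$ and let $T\to\infty$. For every $\nu>1$ we get
\begin{align*}
\int_1^\nu s^{-2m-1}\sum_jc_j\,F\big(z,s(w+jl)\big)\,ds=0 .
\end{align*}
Differentiating at $\nu=1$ shows that all differences of order $2m+1$ of the continuous function $F(z,\cdot)$ vanish. Hence $F(z,\cdot)$ is a polynomial.

Choose $z$ with $g_\infty(z)\ne0$. Then the periodic function $w\mapsto G'(z+w)$ is rational, and so it is constant. This forces $G=0$, that is, $g_\infty$ is constant, which contradicts Lemma \ref{lem:layer}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
For $k\ne0$, the Fourier coefficients in $x$ satisfy
\begin{align*}
b_k=-\int_0^1S_kW_k\,e^{-ik\Phi}\,dy,\qquad S_k(y):=\frac{\sinh k(1-y)}{\sinh k}.
\end{align*}
For $j\le m+2$ we have $|\p_y^jS_k|\lesssim|k|^j$ and, since $m+5\le2m+4$, also $|\p_y^jW_k|\lesssim|k|^{-3}$. The product $S_kW_k$ vanishes to order $m$ at $y=0$ and to order $m+1$ at $y=1$. Integrating by parts $m+2$ times, we obtain
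\begin{align}\label{eq:bk}
b_k=-\frac{m!\,g_k}{(ikt)^{m+1}}+\mathcal O(|k|^{-3}t^{-m-2}).
\end{align}

In particular $\|b(t)\|_{C^1}\lesssim t^{-2}$ is integrable. The terms of order $y^m$ in (Euler) give
\begin{align*}
\p_tg+b\,\p_xg=m\,g\,\p_xb .
\end{align*}
Thus $g(t)$ converges uniformly, and by interpolation in $C^3$. Moreover $g(t,X(t,a))$ equals $g(0,a)$ times a factor that stays between two positive constants. So $g_\infty$ has a zero and does not vanish identically.

For $0<|k|\le t$ we use
\begin{align*}
\psi_k(y)=b_k\frac{\sinh ky}k+\int_0^y\frac{\sinh k(y-y')}k\,W_k(y')\,e^{-ik\Phi(t,y')}\,dy' .
\end{align*}
Let $w$ range over a bounded set. By \eqref{eq:bk} and $|W_k|\lesssim y^m|k|^{-3}$, the function $t^{m+2}\psi_k(t,w/t)$ and its derivative in $w$ are $\mathcal O(|k|^{-3})$. For fixed $k$ it converges in $C^1$ to
\begin{align}\label{eq:limit}
g_{\infty,k}\left(-\frac{m!\,w}{(ik)^{m+1}}+\int_0^w(w-s)s^me^{-iks}\,ds\right).
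\end{align}
The modes $|k|>t$ are negligible, since $|k\psi_k|+|\p_y\psi_k|\lesssim|k|^{-1}\|W_k\|_{L^\infty}\lesssim|k|^{-2m-5}$.

Let $q_k$ be the polynomial of degree $m$ with $(q_ke^{-ikw})''=w^me^{-ikw}$. Its coefficients are bounded in $k$, and
\begin{align*}
q_k(0)=\frac{(m+1)!}{(ik)^{m+2}},\qquad(q_ke^{-ikw})'\big|_{w=0}=-\frac{m!}{(ik)^{m+1}} .
\end{align*}
Hence \eqref{eq:limit} equals $g_{\infty,k}(q_k(w)e^{-ikw}-q_k(0))$. We sum over $k$ by dominated convergence, and use that $\Phi(t,w/t)\to w$ in $C^1_{\mathrm{loc}}$. This gives the claim with $Q(z,w)=\sum_{k\ne0}g_{\infty,k}q_k(w)e^{ikz}$.
\end{proof}

\section{Damping, scattering and filamentation near monotone shear flows}\label{sec:final}

We conclude by applying Theorems \ref{thm:A} and \ref{thm:B} to small perturbations of a shear flow. No spectral assumption is needed, since both proofs use only a neighborhood of one wall.

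\begin{cor}\label{cor:final}
Let $U$ and $f$ be smooth, with $U'(0)=1$ and
\begin{align*}
D:=\max f(\cdot,0)-\min f(\cdot,0)>0 .
\end{align*}
For every $\kappa\in(0,1)$ there are $c,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the solution of \textup{(Euler)} with $\omega_0=U'+\epsilon f$ has the following properties.
\begin{enumerate}
\item For both phases, $W$ does not converge uniformly, and it is unbounded in $H^r_xH^s_y$ for all $r,s>\frac12$.
\item Either
\begin{align*}
\limsup_{t\to\infty}\big(t\|\p_xv_1\|_{L^\infty}+t^2\|\p_xv_2\|_{L^\infty}\big)\ge c\sqrt\epsilon,
\end{align*}
or for all $t\ge1$,
\begin{align*}
\|\p_x\omega(t)\|_{L^\infty}\gtrsim t^{\kappa D\epsilon},\qquad
\|\nabla\omega(t)\|_{L^\infty}\gtrsim t^{1+\kappa D\epsilon}.
\end{align*}
\end{enumerate}
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm:A}, because $H^r_xH^s_y$ embeds in a H\"older space.

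For the second, suppose that the first alternative fails. Let $\nu=\min\theta_0=1+\mathcal O(\epsilon)$. The rescaled solution $\nu^{-1}\omega(t/\nu)$ satisfies the assumptions of Theorem \ref{thm:B} with $T=\infty$, some $T_0$, and
\begin{align*}
\delta=2c\sqrt\epsilon,\qquad V\le C_f\epsilon,\qquad\gamma=D\epsilon+\mathcal O(\epsilon^2).
\end{align*}
Thus $E\le C_f'(c\epsilon+\epsilon^{3/2})$. For $c$ and $\epsilon_0$ small we get $\gamma-E\ge\kappa D\epsilon$.
\end{proof}

In particular, suppose that a nonlinear inviscid damping theorem holds for such data, with the linear rates \eqref{eq:orr} and a constant of size $\mathcal O(\epsilon)$. Then its solutions have unbounded horizontal derivatives and a superlinearly growing vorticity gradient. Neither occurs for the solutions of \cite{BM15,IJ20,IJ23,MZ24,HIZ26}.

\end{document}
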